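# Dynamically assisted Klein tunneling to all orders: absence of a threshold and saturation at the rigid-wall value

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering of a relativistic fermion by a potential step and a localized oscillating electric field is studied without truncating the expansion in the oscillating field. The Furry-picture series is shown to converge within an explicit radius, uniformly in the energy and the frequency. We prove that the second-order threshold $V_0+\omega>2m$ disappears in the exact theory: for any step height, any frequency and any nonzero field, an incident wave of almost any energy tunnels into the negative-frequency region. In a weak field, the probability is of exactly $2N$-th order, where $N$ is the least number of quanta that must be emitted. In a strong field, it tends to $v/(1+v)$, where $v$ is the incident velocity, whatever the step height, the frequency and the width of the field.

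## 1 Introduction

A non-relativistic particle cannot cross a potential step that is higher than its energy. A Dirac particle of mass $m$ can, provided that the height $V_0$ exceeds $2m$, because the negative-frequency continuum behind the step is then lifted to the incident energy. This is Klein tunneling [1, 2]. Its probability does not vanish even for a rigid wall, $V_0\to\infty$, where it equals $2v/(1+v)$ for an incident velocity $v$.

Klein tunneling is the one-particle counterpart of pair creation by a static electric field [3]. Pair creation is strongly enhanced by an additional oscillating field [4], and a similar assistance is known for non-relativistic tunneling [5]. Ochiai and Shibayama [6] studied it for the Klein step. They added a Gaussian-localized field of frequency $\omega$ and dimensionless strength $\lambda$, and computed the transmission to order $\lambda^2$ in the Furry picture. For $V_0<2m$ and $\omega<2m$, in the plane-wave limit, they found tunneling into the negative-frequency region, with the necessary condition $V_0+\omega>2m$. They called the process dynamically assisted Klein tunneling.

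Pair creation in the same fields has been computed at the same order [7]. A massive Dirac particle at an oscillating rectangular barrier has been treated numerically, with finitely many sidebands [8]. More recently, a moving step was shown to lower the Klein threshold [9], and a step combined with an instantaneous kick was analyzed by a Kramers–Henneberger transformation [10]. The massless problem is exactly solvable, but it has no reflection at all [11]. To our knowledge, no result beyond second order has been proved for the model of [6].

In this paper we treat that model for all $V_0,\omega>0$ and all real $\lambda$. Let $T_K(E)$ be the exact probability that a wave of energy $E>m$ is transmitted into the negative-frequency region. We obtain three results.

1. **Convergence.** The Furry-picture series converges for $|\lambda|<\lambda_0$, with an explicit $\lambda_0$ that is independent of $E$ and $\omega$. This gives an error bound for the result of [6].
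2. **No threshold.** For every $\lambda\neq0$, $T_K(E)>0$ at all but countably many energies. At every energy, $T_K(E)>0$ for all but finitely many $\lambda$. If $N\ge1$ quanta must be emitted, the coefficient of $\lambda^{2N}$ is nonzero at all but countably many energies.
3. **Saturation.** As $\lambda\to\infty$, the total transmission probability tends to the rigid-wall value $2v/(1+v)$, and $T_K\to v/(1+v)$. The whole sideband distribution is found in this limit.

That several quanta can supply the missing energy is clear from kinematics. The content of the second result is that their amplitudes do not cancel, at any order or field strength.

We work in the extended space of time-periodic scattering theory [12]. The use of analyticity in the energy together with a high-energy limit is modeled on static one-dimensional scattering [13], and the strong-field analysis uses the mixed-derivative mechanism for oscillatory integral operators [14].

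Section 2 fixes the model, and section 3 constructs the exact scattering of a wave packet. Sections 4, 5 and 6 derive the three results, and section 7 concludes. Two technical estimates are proved in the appendices.

## 2 Setup

We set $\hbar=c=1$. The fields of [6] are

$$V(z)=V_0\theta(z),\qquad A_3=\frac{\mathcal E_z}{\omega}f(z)\sin\omega t,\qquad f(z)=e^{-z^2/l^2},$$

and $\lambda=e\mathcal E_z/(2m\omega)$. The spin is conserved. For a fixed spin, the Dirac equation in the chiral basis is

$$i\partial_t\Psi=\bigl[-i\sigma_3\partial_z+m\sigma_1+V(z)+\sigma_3a(z,t)\bigr]\Psi,\qquad a=-2m\lambda f(z)\sin\omega t. \tag{2.1}$$

Consider first $\lambda=0$ and a complex energy $\varepsilon$ with $\operatorname{Im}\varepsilon\ge0$. The stationary equation is $\psi'=A(\varepsilon-V)\psi$, where $A(\varepsilon)=i\sigma_3(\varepsilon-m\sigma_1)$. Define

$$k(\varepsilon)=\sqrt{\varepsilon^2-m^2},\qquad r(\varepsilon)=\frac{\varepsilon-k}{m},\qquad q(\varepsilon)=k(\varepsilon-V_0),\qquad s(\varepsilon)=r(\varepsilon-V_0).$$

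The root is analytic in the upper half-plane, with $k\sim\varepsilon$ at infinity. From $2\varepsilon=m(r+1/r)$ one finds

$$|r|\le\min(1,m/|\varepsilon|),\qquad \operatorname{Im}\varepsilon\le\operatorname{Im}k\le\operatorname{Im}\varepsilon+m. \tag{2.2}$$

On the real axis, $r$ is real with $|r|<1$ outside the mass gap, and $|r|=1$ inside it. For $E>m$, the incident momentum is $p=k(E)$, the velocity is $v=p/E$, and

$$1-r(E)^2=\frac{2v}{1+v}. \tag{2.3}$$

Let $\psi_\pm(z;\varepsilon)$ be the stationary solutions fixed by

$$\psi_+=\binom1s e^{iqz}\quad(z\ge0),\qquad \psi_-=\binom r1 e^{-ikz}\quad(z\le0).$$

They are outgoing or decaying at $\pm\infty$. As in [6], "outgoing" refers to the group velocity. Their Wronskian is $d=1-rs$, and the retarded Green function of the step is

$$G(z,z';\varepsilon)=\frac id\Bigl[\theta(z-z')\,\psi_+(z)\psi_-(z')^T+\theta(z'-z)\,\psi_-(z)\psi_+(z')^T\Bigr]\sigma_1 .$$

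Appendix A shows that, throughout the closed upper half-plane,

$$|d|\ge d_*\equiv\frac{V_0}{m+V_0},\qquad \|G\|\le\frac2{d_*}\Bigl[1+2m\,\theta(zz')\min(|z|,|z'|)\Bigr]e^{-|z-z'|\operatorname{Im}\varepsilon}. \tag{2.4}$$

In particular, $G$ stays finite at the band edges.

## 3 Scattering of a wave packet to all orders

We look for solutions $\Psi_E=\sum_n e^{-iE_nt}\psi_n(z)$ with $E_n=E-n\omega$, so that $n$ counts emitted quanta. A subscript $n$ on $k,q,r,s,d$ means evaluation at $E_n$. We identify the sequence $\psi=(\psi_n)\in\ell^2\otimes\mathbb C^2$ with the periodic function $\sum_n e^{in\omega t}\psi_n$, on which $a$ acts by multiplication. Equation (2.1) becomes

$$\psi_n'=A(E_n-V)\psi_n-i(a\psi)_n. \tag{3.1}$$

The left-incident solution of the step alone is $\psi^{(0)}=(1-r_0^2)\,\psi_+(z;E)/d_0$. The exact left-incident solution is defined by

$$\psi_n(z)=\delta_{n0}\psi^{(0)}(z)-\int dz'\,G(z,z';E_n)\,\sigma_3\,(a\psi)_n(z'). \tag{3.2}$$

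Iterating this equation generates the Furry-picture series.

Far from the step, $\psi_n$ approaches the free waves

$$\psi_n^R=\tau_n\binom1{s_n}e^{iq_nz},\qquad \psi_n^L=\delta_{n0}\binom1{r_0}e^{ipz}+\rho_n\binom{r_n}1e^{-ik_nz}$$

on the right and on the left, respectively. Here

$$\tau_n=\delta_{n0}\frac{1-r_0^2}{d_0}-\frac i{d_n}\int dz\,\psi_-(z;E_n)^T\sigma_1\sigma_3(a\psi)_n, \tag{3.3}$$

and $\rho_n$ is given by the same integral with $\psi_+$, with the static term $\delta_{n0}(s_0-r_0)/d_0$. More precisely, for $z>0$,

$$\psi_n(z)-\psi_n^R(z)=i\int_z^\infty dz'\,e^{(z-z')A(E_n-V_0)}(a\psi)_n(z'), \tag{3.4}$$

and likewise for $z<0$. For real $E$, these propagators have norm at most $e^{m|z-z'|}$. The difference (3.4) therefore decays faster than any exponential.

To solve (3.2), put $\varphi=f^{1/2}e^{-iEz}\psi$ and regard it as an element of $L^2(\mathbb R;\ell^2\otimes\mathbb C^2)$. Then

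$$[1+\lambda B(E)]\varphi=\varphi^{(0)},\qquad B(E)=-2m\,\mathcal G(E)\,\sigma_3\sin\omega t. \tag{3.5}$$

The operator $\mathcal G$ is diagonal in $n$, with kernels $f^{1/2}(z)\,e^{-iE(z-z')}G(z,z';E_n)\,f^{1/2}(z')$.

Let $B^\infty$ be the same operator with the mass term $m\sigma_1$ deleted from the Green function. Call a real $E$ a *channel edge* if some $E_n$ equals $\pm m$ or $V_0\pm m$. Appendix A proves the following for $\operatorname{Im}E\ge0$ and all complex $\lambda$.

- **(a)** $1+\lambda B^\infty(E)$ is invertible. The inverse is bounded uniformly in $E$ and locally uniformly in $\lambda$.
- **(b)** $B-B^\infty$ is compact, and its norm tends to zero as $\operatorname{Im}E\to\infty$.
- **(c)** $B$, $\varphi^{(0)}$ and the functional (3.3) are holomorphic in $E$ in the upper half-plane. They continue across the real axis except at the channel edges.

By (a) and (b), $1+\lambda B$ is a Fredholm operator of index zero, and it is invertible for large $\operatorname{Im}E$.

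The analytic Fredholm theorem [15, appendix C] states that a holomorphic family of Fredholm operators on a connected domain has a meromorphic inverse if it is invertible at one point. Hence $\tau_n(E)$ is meromorphic on a connected domain $\Omega$ that contains the upper half-plane and every real point other than the channel edges. Let $Z$ consist of the channel edges and the real poles of the inverse. It is closed and countable, and (3.2) has a unique solution for real $E\notin Z$.

Now let $E>m$ and $\lambda$ be real, and define

$$t_n=\sqrt{\frac{1-|s_n|^2}{1-r_0^2}}\;\tau_n,\qquad T_n=|t_n|^2,\qquad R_n=\frac{1-|r_n|^2}{1-r_0^2}|\rho_n|^2 .$$

These vanish for closed channels. Since $a$ is self-adjoint, the current $\sum_n\psi_n^\dagger\sigma_3\psi_n$ is independent of $z$. Comparing its two limits gives

$$\sum_n(T_n+R_n)=1. \tag{3.6}$$

The transmitted sideband $n$ lies in the negative-frequency region when $E_n<V_0-m$. Thus

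$$T_K(E)=\sum_{n\ge N}T_n,\qquad N=N(E)=\Bigl\lfloor\frac{E+m-V_0}{\omega}\Bigr\rfloor+1. \tag{3.7}$$

Ordinary Klein tunneling has $N\le0$, and the process of [6] has $N=1$. If $V_0+\omega\le2m$, then $N\ge2$ at every energy.

We next form a wave packet,

$$\Psi=\int_m^\infty dE\,\frac{h(E)}{\sqrt{2\pi(1-r_0^2)}}\,\Psi_E,\qquad \int|h|^2dE=1.$$

At first, let $h$ be continuous, with compact support in $(m,\infty)\setminus Z$. The asymptotic forms give

$$\Psi=\theta(-z)(\Psi_{\rm in}+\Psi_{\rm refl})+\theta(z)\Psi_{\rm trans}+\Psi_{\rm rem}.$$

The first three terms are free packets, made of the incident wave and the open channels. The energy amplitude of $\Psi_{\rm trans}$ is

$$h_T(E')=\sum_n t_n(E'+n\omega)\,h(E'+n\omega), \tag{3.8}$$

which is square integrable by (3.6).

The remainder contains the closed channels and the tails (3.4). It is the $E$-integral of $e^{-iEt}$ times a time-periodic function whose $L^2$ norm, over space and one period, is bounded on the support of $h$. By the Riemann–Lebesgue lemma, its period-averaged norm vanishes as $t\to\pm\infty$.

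The group velocities are positive in $\Psi_{\rm in}$ and $\Psi_{\rm trans}$, and negative in $\Psi_{\rm refl}$. Therefore $\Psi-\Psi_{\rm in}\to0$ as $t\to-\infty$, and $\Psi-\Psi_{\rm refl}-\Psi_{\rm trans}\to0$ as $t\to+\infty$. The period average can be dropped, because in these limits each free packet solves (2.1) up to a term of vanishing norm. Unitarity and density extend the result to every $h\in L^2$.

The exact Klein tunneling probability of the packet is thus

$$P_K=\int_{-\infty}^{V_0-m}dE'\,|h_T(E')|^2 .$$

Replacing $\omega t$ by $\omega t+\vartheta$ in the field multiplies $t_n$ by $e^{in\vartheta}$. The average over $\vartheta$ is therefore

$$\overline P_K=\int_m^\infty dE\,|h(E)|^2\,T_K(E). \tag{3.9}$$

If $h$ is supported in an interval of length $\omega$, then $P_K=\overline P_K$ for every $\vartheta$.

## 4 Convergence of the Furry-picture perturbation

We bound each block of $\mathcal G$ by its Hilbert–Schmidt norm. Using (2.4) and $\min(|z|,|z'|)^2\le|zz'|$, we obtain

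$$\|\mathcal G\|\le\frac{2}{d_*}\bigl(\sqrt\pi\,l+\sqrt2\,ml^2\bigr).$$

Hence $\|B(E)\|\le1/\lambda_0$, where

$$\lambda_0=\frac{V_0}{4(m+V_0)\,ml\,(\sqrt\pi+\sqrt2\,ml)}. \tag{4.1}$$

For $\kappa\equiv|\lambda|/\lambda_0<1$, the Neumann series of (3.5) converges at every real energy, including the channel edges. For $V_0=1.5m$ and $ml=1$ we have $\lambda_0>0.047$, which covers the range $\lambda\le0.04$ used for these parameters in [6].

Write the sequence of amplitudes as $t=\sum_j\lambda^jt^{(j)}$, and set

$$w^2=\int dz\,f\,[1+2mz\theta(z)]^2=l\bigl(\sqrt\pi+2ml+\sqrt\pi\,m^2l^2\bigr).$$

By (A.2), $\|f^{1/2}\psi_-\|\le\sqrt2\,w$ in every open transmitted channel, and $\|\varphi^{(0)}\|\le\sqrt2\,w(1-r_0^2)/d_*$. Equation (3.3) then gives $\|t^{(j)}\|_{\ell^2}\le4mw^2d_*^{-2}\lambda_0^{1-j}$ for $j\ge1$. Since $w^2\le l(\sqrt\pi+\sqrt2ml)(1+\sqrt2ml)$, it follows that

$$\|t^{(j)}\|_{\ell^2}\le C_0\lambda_0^{-j},\qquad C_0=(1+m/V_0)(1+\sqrt2\,ml).$$

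Each factor of $\sin\omega t$ changes $n$ by one. Thus $t_n^{(j)}=0$ unless $j\ge|n|$ and $j-n$ is even.

Let $N\ge1$, and restrict $t$ to $n\ge N$. The part with the parity of $N$ differs from its leading term by at most $C_0\kappa^{N+2}/(1-\kappa^2)$ in norm. The part with the opposite parity is orthogonal to it and has norm at most $C_0\kappa^{N+1}/(1-\kappa^2)$. Squaring and adding, we arrive at

$$\Bigl|\,T_K(E)-\lambda^{2N}\bigl|t_N^{(N)}(E)\bigr|^2\Bigr|\le\frac{3C_0^2\,\kappa^{2N+2}}{(1-\kappa^2)^2}. \tag{4.2}$$

For $N=1$, in the regime of [6], $|t_1^{(1)}|^2$ is the coefficient $\mathcal C(p,q_-)$ found there. Equation (4.2) shows that all omitted orders together contribute $O(\lambda^4)$, uniformly in $E$ and $\omega$.

## 5 Dynamically assisted Klein tunneling without a threshold

The bound (4.2) does not exclude that the amplitudes vanish, and it says nothing for $|\lambda|\ge\lambda_0$. We settle both points by evaluating $\tau_n$ far up in the complex energy plane, where the mass drops out.

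Let $\operatorname{Im}E\to\infty$. By (a) and (b), the inverse of $1+\lambda B$ approaches that of $1+\lambda B^\infty$ in norm. By (A.3) and dominated convergence, $\varphi^{(0)}$ and the functional (3.3) also converge to their massless forms. Thus $\tau_n$ tends to the amplitude of the equation without the term $m\sigma_1$.

That equation is solved along its characteristics, as in [11]. The lower component vanishes, and the upper one is

$$\exp\Bigl[-iE(t-z)-iV(z)z-i\int_{-\infty}^z dz'\,a(z',t-z+z')\Bigr].$$

For $z\to\infty$, the last term in the exponent becomes $i\beta\sin\omega(t-z)$, where

$$\beta=2\sqrt\pi\,\lambda\,ml\,e^{-\omega^2l^2/4}. \tag{5.1}$$

Expanding in Bessel functions, we obtain

$$\lim_{\operatorname{Im}E\to\infty}\tau_n(E,\lambda)=J_n(\beta), \tag{5.2}$$

uniformly for $\lambda$ in compact subsets of $\mathbb C$. Three consequences follow.

**Arbitrary field strength.** Fix a real $\lambda\ne0$, so that $\beta\neq0$. The first positive zero of $J_n$ exceeds $n$ [16, section 15.3], so $J_n(\beta)\neq0$ for all $n\ge|\beta|$. For these $n$, the meromorphic function $\tau_n$ is not identically zero on $\Omega$, and its zeros are isolated. Hence, outside a countable set of energies $E>m$,

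$$T_n(E)>0\quad\text{for all } n\ge\max(N,|\beta|),\qquad\text{and so}\qquad T_K(E)>0. \tag{5.3}$$

No condition relating $V_0$, $\omega$ and $m$ has been used. By (3.9), $\overline P_K>0$ for every incident wave packet.

**No cancellation within a packet.** If the energy of the packet is bounded, the phase average is unnecessary. Let $h$ be supported in $(m,m+M\omega)$, with $M$ an integer. Choose $n_0$ so large that $E-n_0\omega<V_0-m$ for all $E\in(m,m+\omega)$. If $P_K=0$, then (3.8) gives, for almost every such $E$,

$$\sum_{j=0}^{M-1}\tau_{n+j}(E+j\omega)\,\frac{h(E+j\omega)}{\sqrt{1-r(E+j\omega)^2}}=0\qquad\text{for all }n\ge n_0.$$

The $M$ sequences $(J_{n+j}(\beta))_{n\ge n_0}$ are linearly independent, because $J_{n+1}(\beta)/J_n(\beta)\to0$ as $n\to\infty$. So some $M\times M$ minor of the matrix $J_{n+j}(\beta)$ is nonzero.

The corresponding minor of $\tau_{n+j}(E+j\omega)$ is meromorphic, and by (5.2) it has a nonzero limit. It is therefore nonzero for almost every real $E$, which forces $h=0$. A phase $\vartheta$ only multiplies rows and columns by nonzero factors. Thus $P_K>0$ for every packet of bounded energy and every phase of the field.

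**Weak field.** For $n\ge1$, the coefficient $\tau_n^{(n)}(E)$ of $\lambda^n$ is holomorphic on $\Omega$. Cauchy's formula in $\lambda$, applied to (5.2), gives

$$\lim_{\operatorname{Im}E\to\infty}\tau_n^{(n)}(E)=\frac1{n!}\bigl(\sqrt\pi\,ml\,e^{-\omega^2l^2/4}\bigr)^n\neq0 .$$

Its zeros are therefore isolated. Together with (4.2), this shows that at all but countably many energies with $N\ge1$,

$$T_K(E)=c_N(E)\,\lambda^{2N}\bigl[1+O(\lambda^2)\bigr],\qquad c_N=\bigl|t_N^{(N)}\bigr|^2>0. \tag{5.4}$$

The inequality $V_0+\omega>2m$ thus decides only whether $N=1$ can occur.

The lowest-order amplitudes become elementary for a narrow field. They involve finitely many channels, which obey $\psi_j'=A(E_j-V)\psi_j+m\lambda f\psi_{j-1}$. As $l\to0$ at fixed $\beta$, we have $m\lambda f\to(\beta/2)\delta(z)$. The solution then jumps at $z=0$ by $\exp(\beta S/2)$, where $(S\psi)_j=\psi_{j-1}$. Matching $\psi^L$ to $\psi^R$ gives, at lowest order in $\beta$,

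$$\sum_{j=0}^n\frac{(-\beta/2)^{n-j}}{(n-j)!}(1-r_ns_j)\,\tau_j=(1-r_0^2)\,\delta_{n0}.$$

For example, the first amplitude that can cause tunneling when $V_0+\omega\le2m$ is

$$\tau_2=\frac{\beta^2}{8}\,\frac{1-r_0^2}{d_0d_2}\left[\frac{2(1-r_2s_1)(1-r_1s_0)}{d_1}-(1-r_2s_0)\right]+O(\beta^4).$$

## 6 Strong oscillating field and the rigid-wall value

We now let $\lambda\to\infty$ at fixed $m,V_0,\omega,l$. Negative $\lambda$ differs only by the phase $\vartheta=\pi$. Put

$$L=\ln\lambda,\qquad \delta=\frac{\ln L}{\sqrt L},\qquad z_*=l\sqrt L,$$

so that $\lambda f(z_*)=1$. The field turns out to be negligible for $|z|>z_*$, and the mass for $|z|<z_*$.

Throughout this section, $E>m$ is arbitrary, and the constants in $O(\cdot)$ do not depend on it. Let $\psi$ solve (3.2) or its homogeneous version. We use Landau's bound [17], which implies

$$|J_n(x)|\le|x|^{-1/3}\qquad(n\in\mathbb Z,\ x\in\mathbb R\setminus\{0\}). \tag{6.1}$$

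**Outer region.** All terms in (3.1) except the mass term are anti-Hermitian. Thus $\|\psi(z)\|$ grows at most at the rate $m$. Moreover, $\lambda f(z_*+\zeta)\le e^{-2z_*\zeta/l^2}$. Inserting both facts into (3.4) gives

$$\|\psi(z_*)-\psi^R(z_*)\|\le2m\|\psi(z_*)\|\int_0^\infty d\zeta\,e^{2m\zeta-2z_*\zeta/l^2}=O(L^{-1/2})\,\|\psi(z_*)\|. \tag{6.2}$$

The same estimate holds at $-z_*$ with $\psi^L$.

**Inner region.** Without the mass term, the upper and lower components propagate from $-z_*$ to $z$ by the unitary operators

$$(U_\pm(z)F)(t)=e^{\pm i[E(z+z_*)-V(z)z]+i\theta_\pm(z,t)}\,F\bigl(t\mp(z+z_*)\bigr),$$

$$\theta_\pm(z,t)=-\int_{-z_*}^zdz'\,a\bigl(z',t\mp(z-z')\bigr). \tag{6.3}$$

In terms of $\xi=(U_+\oplus U_-)^{-1}\psi$, the exact equation reads

$$\xi'=\mathcal A\xi,\qquad \mathcal A=m\begin{pmatrix}0&-iW\\ iW^\dagger&0\end{pmatrix},\qquad W=U_+^{-1}U_- .$$

Although $W(z)$ is unitary, its integral is small in operator norm. Appendix B shows that

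$$\Bigl\|\int_Idz\,W(z)\Bigr\|\le C\,\bigl(\lambda\min_If\bigr)^{-1/12} \tag{6.4}$$

for every interval $I$ of length at most $1/\omega$ that lies on one side of the step. The constant $C$ depends only on $m$ and $\omega$.

For large $\lambda$, define $z_1>0$ by $\lambda f(z_1)=L^{18}$. Then $z_*-z_1=O(\delta)$. Any subinterval of $[-z_1,z_1]$ splits into $O(\sqrt L)$ intervals of the above kind. Hence $\mathcal Q(z)=\int_{-z_1}^z\mathcal A$ has norm $O(1/L)$ for $|z|\le z_1$. Integration by parts gives

$$\xi(z)-\xi(-z_1)=\mathcal Q(z)\xi(z)-\int_{-z_1}^zdz'\,\mathcal Q\mathcal A\xi=O(L^{-1/2})\sup_{|z'|\le z_1}\|\xi(z')\|.$$

The relative change of $\xi$ across $[-z_1,z_1]$ is therefore $O(L^{-1/2})$. Across the two layers $z_1\le|z|\le z_*$ it is $O(\delta)$, because $\|\mathcal A\|=m$. Writing $U_\pm=U_\pm(z_*)$, we find

$$\psi(z_*)=(U_+\oplus U_-)\,\psi(-z_*)+O(\delta)\,\|\psi(-z_*)\|. \tag{6.5}$$

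**Matching.** Regard $r=(r_n)$ and $s=(s_n)$ as diagonal operators on $\ell^2$, and let $e_0$ be the unit vector of the channel $n=0$. Write $\psi^L(-z_*)=(x,y)$ and $\psi^R(z_*)=(\chi,s\chi)$, where $\chi_n=\tau_ne^{iq_nz_*}$. The form of $\psi^L$, together with (6.2) and (6.5), gives

$$x-ry=(1-r_0^2)e^{-ipz_*}e_0,\qquad \chi=U_+x+O(\delta)\|(x,y)\|,\qquad s\chi=U_-y+O(\delta)\|(x,y)\|.$$

Since $\|s\|\le1$, the last two relations imply $\|(x,y)\|\le2\|x\|$ for large $\lambda$. Eliminating $y$ and $\chi$ leads to

$$\bigl(1-rU_-^{-1}sU_+\bigr)x=(1-r_0^2)e^{-ipz_*}e_0+O(\delta)\|x\|. \tag{6.6}$$

By (6.3), the matrix elements of $U_\pm$ have moduli $|J_{n-n'}(\beta_*)|$, where

$$\beta_*=2m\lambda\int_{-z_*}^{z_*}dz\,f\cos\omega z=\beta+O(L^{-1/2}).$$

By (2.2), the sums $\sum|r_n|^2$ and $\sum|s_n|^2$ are bounded uniformly in $E$. Estimating the Hilbert–Schmidt norm with (6.1), we get

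$$\|rU_-^{-1}s\|=O(\lambda^{-1/3}).$$

The multiple-reflection term in (6.6) is thus negligible.

For the homogeneous equation, the source in (6.6) is absent. Then $x=y=0$, and $\psi=0$ by the estimate at $-z_*$. Since the Fredholm index is zero, (3.2) is uniquely solvable at every $E>m$ once $\lambda$ is large. Its solution satisfies

$$\chi=(1-r_0^2)\bigl[e^{-ipz_*}U_+e_0+O(\delta)\bigr].$$

We insert this into $T_n=(1-|s_n|^2)|\chi_n|^2/(1-r_0^2)$, which holds for open and closed channels alike. The correction $\sum|s_n|^2J_n(\beta_*)^2$ is $O(\lambda^{-2/3})$. The sequences $J_n(\beta_*)$ and $J_n(\beta)$ differ by at most $|\beta_*-\beta|$ in $\ell^2$. Using (2.3), we arrive at

$$\sum_n\Bigl|\,T_n(E)-\frac{2v}{1+v}J_n(\beta)^2\Bigr|=\frac{2v}{1+v}\;O\!\left(\frac{\ln\ln\lambda}{\sqrt{\ln\lambda}}\right), \tag{6.7}$$

uniformly in $E>m$.

The weights $J_n(\beta)^2$ are even in $n$, sum to one, and tend to zero individually. Their sum over $n\ge N$ therefore tends to $1/2$, and

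$$\lim_{\lambda\to\infty}\sum_nT_n(E)=\frac{2v}{1+v},\qquad \lim_{\lambda\to\infty}T_K(E)=\frac{v}{1+v}. \tag{6.8}$$

By (3.9), $\overline P_K$ tends to $\int dE\,|h|^2\,v/(1+v)$ for every packet. For the momentum $p=m$ considered in [6], the limit of $T_K$ is $\sqrt2-1\approx0.41$.

The origin of the rigid-wall value is visible in the derivation. The field rises so steeply at $z=-z_*$ that the particle meets a sharp boundary, behind which it behaves as if it were massless. It is reflected there with probability $r_0^2$, just as at an infinite step. The transmitted part then gains or loses energy with equal probability.

Finally, we fix any $E>m$ and vary $\lambda$. The family $1+\lambda B(E)$ is entire in $\lambda$, Fredholm, and invertible at $\lambda=0$. Hence each $\tau_n$ is meromorphic in $\lambda\in\mathbb C$.

By (6.8), at least one $\tau_n$ with $n\ge N$ is not identically zero. The real values of $\lambda$ at which $T_K$ vanishes, or at which (3.2) is not uniquely solvable, thus form a set without accumulation points. We have just seen that this set is bounded. Consequently, **at every incident energy, $T_K>0$ for all but finitely many $\lambda$.**

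## 7 Conclusion and future work

We have carried dynamically assisted Klein tunneling from second order to arbitrary field strength, with no restriction on the step height or the frequency. The perturbative result of [6] is the case $N=1$ of the law (5.4), whose error is bounded by (4.2). The exact process has no threshold, by (5.3). In a strong field its probability approaches the universal value (6.8).

Several questions remain. We have not excluded exceptional pairs $(E,\lambda)$ at which $T_K$ vanishes, although they do not affect wave packets. The radius (4.1) is sufficient and is not claimed to be optimal. The error in (6.7) decreases only logarithmically, which reflects the slow sharpening of the edge of a Gaussian. Other envelopes may lead to other limits.

As in [6], the analysis is within one-particle relativistic quantum mechanics in a prescribed field. In field theory the negative-frequency states are filled, and such amplitudes describe pair creation instead [3, 7]. It would be interesting to carry the strong-field limit over to that setting, and to potentials that have bound states.

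## A Estimates for the potential step

Let $\operatorname{Im}\varepsilon\ge0$. Subtracting the relations $2\varepsilon=m(r+1/r)$ and $2(\varepsilon-V_0)=m(s+1/s)$ gives

$$\frac{V_0}{m}=\frac{(s-r)\,d}{2rs}.$$

Since $|s-r|\le2$, we have $|d|\ge(V_0/m)|rs|\ge(V_0/m)(1-|d|)$. This is the first bound in (2.4).

The matrix $A(\varepsilon)$ has eigenvalues $\pm ik$. In its Schur triangular form, the off-diagonal entry $\nu$ satisfies

$$|\nu|^2=2|\varepsilon|^2+2m^2-2|\varepsilon^2-m^2|\le4m^2.$$

The off-diagonal entry of $e^{zA}$ is $\nu\sin(kz)/k$. Hence, for all complex $\varepsilon$,

$$\|e^{zA(\varepsilon)}\|\le(1+2m|z|)\,e^{|z||\operatorname{Im}k|}. \tag{A.1}$$

It follows that

$$|\psi_+(z)|\le\sqrt2\,e^{-z\operatorname{Im}q}\quad(z\ge0),\qquad |\psi_+(z)|\le\sqrt2\,(1+2m|z|)\,e^{|z|\operatorname{Im}k}\quad(z\le0). \tag{A.2}$$

The bounds for $\psi_-$ are obtained by $z\to-z$ and $k\leftrightarrow q$. Multiplying the two and using (2.2) gives the second bound in (2.4).

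As $|\varepsilon|\to\infty$, the quantities $r$, $s$, $k-\varepsilon$ and $q-\varepsilon+V_0$ tend to zero. For $z\le0$ we have

$$\psi_+=\frac{d}{1-r^2}\binom1re^{ikz}+\frac{s-r}{1-r^2}\binom r1e^{-ikz},$$

and there is a mirror formula for $\psi_-$. Therefore, pointwise in $z$,

$$e^{-i\varepsilon z}\psi_+\to e^{-iV(z)z}\binom10,\qquad e^{i\varepsilon z}\psi_-\to e^{iV(z)z}\binom01,\qquad d\to1. \tag{A.3}$$

By (A.2) and (2.2), both functions are bounded by $\sqrt2(1+2m|z|)e^{m|z|}$.

The massless Green function is

$$G^\infty=i\,e^{i\varepsilon|z-z'|-i|V(z)z-V(z')z'|}\,\operatorname{diag}\bigl(\theta(z-z'),\,\theta(z'-z)\bigr).$$

Thus $B^\infty$ does not mix the two chiral components. On each of them it is a Volterra operator whose kernel is bounded by $2mf^{1/2}(z)f^{1/2}(z')$. This gives $\|(B^\infty)^j\|\le(2m\sqrt\pi\,l)^j/(j-1)!$ for $j\ge1$, which proves (a).

Let $\gamma(\varepsilon)$ be the Hilbert–Schmidt norm of the kernel

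$$f^{1/2}(z)\,e^{-i\varepsilon|z-z'|}\,(G-G^\infty)\,f^{1/2}(z').$$

By (A.3), (2.4) and dominated convergence, $\gamma(\varepsilon)\to0$ as $|\varepsilon|\to\infty$. The $n$-th block of $\mathcal G-\mathcal G^\infty$ has Hilbert–Schmidt norm at most $\gamma(E_n)$. The blocks are compact and their norms vanish as $|n|\to\infty$, so their direct sum is compact. Since $|E_n|\ge\operatorname{Im}E$, its norm vanishes as $\operatorname{Im}E\to\infty$. This proves (b).

Holomorphy in the upper half-plane follows from that of the kernels and the above bounds. Near a real $E$ that is not a channel edge, all $E_n$ and $E_n-V_0$ stay a fixed distance away from $\pm m$. On a small disc, $r_n$ and $s_n$ therefore continue analytically and are equicontinuous in $n$. There $d_n$ stays bounded away from zero, and $\operatorname{Im}k_n$ and $\operatorname{Im}q_n$ stay bounded.

By (A.1), all kernels then grow at most exponentially in $|z|$ and $|z'|$, uniformly in $n$. The Gaussian factors absorb this growth, which proves (c). The continued operator $1+\lambda B$ is still Fredholm on a smaller disc, because that property is open.

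## B Suppression of the mass term in a strong field

We prove (6.4). Let $I$ have length $\Delta\le1/\omega$, and put $Q=\int_IW\,dz$. Introduce the light-cone coordinates $u=t-z-z_*$ and $\tilde u=t+z+z_*$. By (6.3),

$$(W(z)F)(u)=e^{-i\Phi}F(\tilde u),\qquad \Phi=\theta_+-\theta_-+2E(z+z_*)-2V(z)z .$$

Thus $Q$ is an integral operator on the time circle. Its kernel is $\frac12e^{-i\Phi(u,\tilde u)}$ on the strip $z\in I$, and zero elsewhere.

We have $\partial_{\tilde u}\theta_+=-a/2$ and $\partial_u\theta_-=a/2$. The remaining terms of $\Phi$ are linear on the strip, since $I$ lies on one side of the step. Therefore

$$\partial_u\partial_{\tilde u}\Phi=-\tfrac12\partial_ta=m\lambda\omega f(z)\cos\omega t. \tag{B.1}$$

We use $\|Q\|^4\le\operatorname{Tr}(QQ^\dagger)^2$. The trace is an integral over rectangles in the $(u,\tilde u)$ plane whose four corners lie in the strip. None of them winds around the time circle, because $4\Delta<2\pi/\omega$. The phases at the four corners combine, up to a sign, into the integral of (B.1) over the rectangle. This is the electric flux through it.

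Label a rectangle by its center $(z_c,t_c)$ and its side lengths $b_1,b_2$. It lies inside the strip, and its extent in both $z$ and $t$ is $(b_1+b_2)/2\le\Delta$. The flux equals $\operatorname{Re}(\mathcal F e^{i\omega t_c})$, where

$$\mathcal F=m\lambda\omega\iint du\,d\tilde u\,f(z)\,e^{i\omega(t-t_c)}$$

does not depend on $t_c$. On the rectangle, $\omega|t-t_c|\le1/2$, so that

$$|\mathcal F|\ge\tfrac12m\lambda\omega\,b_1b_2\min_If .$$

The integral over $t_c$ gives $(2\pi/\omega)J_0(|\mathcal F|)$, which we bound by (6.1). With a numerical constant $C'$, we obtain

$$\|Q\|^4\le C'\,\frac{\Delta}{\omega}\int_0^{2\Delta}\!\!\int_0^{2\Delta}\frac{db_1\,db_2}{\bigl(m\lambda\omega\,b_1b_2\min_If\bigr)^{1/3}} .$$

The integral converges, and $\Delta\le1/\omega$. This proves (6.4), with a constant independent of $E$.
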